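\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ques*}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\sq}{\subseteq}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\pnest}{\sqsubsetneq}
\newcommand{\mix}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{Uniqueness of coarse medians on pants graphs and right-angled Artin groups}
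\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the pants graph of every orientable finite-type surface has a unique coarse median structure, and we determine which right-angled Artin groups have this property. This settles a question and a problem of Fioravanti and Sisto. Both results come from a uniqueness theorem for hierarchically hyperbolic spaces, which extends their theorem on products of bushy hyperbolic spaces and is sharp for hierarchically hyperbolic groups with cobounded product regions.
\end{abstract}

\maketitle

\section{Introduction}

A coarse median, in the sense of Bowditch \cite{Bow13}, is a ternary operation on a metric space that satisfies the identities of a median algebra up to bounded error. Two coarse medians define the same \emph{coarse median structure} if they are at bounded distance. When a space has only one such structure, all its quasi-isometries preserve it. For a group, this makes the theory of coarse-median preserving automorphisms \cite{Fio} available for every automorphism.

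Hyperbolic spaces have a unique coarse median structure \cite{NWZ}. Fioravanti and Sisto \cite{FS} proved the same for products of bushy hyperbolic spaces, and showed that uniqueness passes from peripheral subspaces to relatively hyperbolic spaces. They deduced uniqueness for the pants graph of a surface of genus $g$ with $p$ punctures when $3g+p\leq 6$. They asked whether this holds for all surfaces, and posed the problem of classifying the right-angled Artin groups with a unique structure. In the opposite direction, Mangioni \cite{Man24,Man26} constructed a continuum of equivariant structures on all non-hyperbolic mapping class groups and on many right-angled Artin and Coxeter groups. Both problems are left open in \cite{Man26}.

The goal of this paper is to solve them. First, we consider pants graphs.

\begin{thmintro}\label{thm:A}
The pants graph of any connected, orientable, finite-type surface has a unique coarse median structure.
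\end{thmintro}

By \cite{Brock}, the same follows for Teichm\"uller space with the Weil--Petersson metric.

Next, we turn to right-angled Artin groups. The \emph{join factors} of a graph are the subgraphs spanned by the connected components of its complement graph. Subgraphs are always induced and, except for links, nonempty.

\begin{thmintro}\label{thm:B}
The right-angled Artin group $A_\Gamma$ has a unique coarse median structure if and only if, for every vertex $v\in\Gamma$ and every join factor $L$ of $\lk(v)$, some vertex outside $\st(v)$ is adjacent to all vertices of $L$. If this condition fails, then $A_\Gamma$ has a continuum of equivariant coarse median structures.
\end{thmintro}

For triangle-free graphs, the condition says that the link of each non-isolated vertex is contained in the link of another vertex. The second assertion is \cite[Theorem~C]{Man26} when the condition fails at a vertex whose link has at least two vertices and is not a join.

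The uniqueness statements are instances of a result on hierarchically hyperbolic spaces (HHSs). Given a domain $Y$, let $Y^\perp$ be the set of unbounded domains orthogonal to $Y$, and call its nesting-maximal elements its \emph{components}. For pants graphs, these are the complementary components of the subsurface $Y$ that have positive complexity. A domain $U$ is \emph{bushy} if every point of its product region is the centre of an infinite Lipschitz tripod that projects quasi-isometrically to $\C U$ (Definition~\ref{defn:bushy}).

\begin{thmintro}\label{thm:C}
Let $X$ be an HHS with the bounded domain dichotomy, and let $\kappa\geq1$. Suppose that, for every unbounded domain $Y$, the components of $Y^\perp$ are pairwise orthogonal and $\kappa$--bushy. Then $X$ has a unique coarse median structure. More precisely, for each $C$ there is $D$ such that any two $C$--coarse medians on $X$ are $D$--close.
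\end{thmintro}

The coarse medians here are not assumed to be equivariant or of finite rank. The main theorem of \cite{FS} is the case where the unbounded domains are pairwise orthogonal and bushy. In the presence of enough symmetry, Theorem~\ref{thm:C} has a converse.

\begin{thmintro}\label{thm:D}
Let $G$ be a hierarchically hyperbolic group with cobounded product regions. If there are an unbounded domain $Y$ and a component $U$ of $Y^\perp$ such that $\C U$ is a quasiline, then $G$ has a continuum of coarse median structures. Otherwise, it has exactly one.
\end{thmintro}

In particular, we obtain a classification for right-angled Coxeter groups.

\begin{corintro}\label{cor:E}
Let $G_\Gamma$ be a graph product of nontrivial hyperbolic groups over a finite graph. If there is a non-join subgraph $\Lambda$ such that $G_\Lambda$ is infinite and some join factor of $\lk(\Lambda)$ generates a two-ended subgroup, then $G_\Gamma$ has a continuum of coarse median structures. Otherwise, it has exactly one.
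\end{corintro}

Our proof of Theorem~\ref{thm:C} uses that the tripods lie in $X$, which is automatic in all the applications above. We do not know the answer to the following.

\begin{ques*}
Does Theorem~\ref{thm:C} still hold if only the hyperbolic spaces $\C U$ are assumed to be uniformly bushy?
\end{ques*}

\subsection*{Outline and proof ideas}

Section~\ref{sec:prelim} contains preliminaries. In Section~\ref{sec:median} we show that certain branching flats in median spaces are convex. This adapts Bowditch's arguments for top-dimensional flats and products of trees \cite[\S4]{Bow18}. We replace the assumption on the dimension with a condition in the spirit of the Morse quasiflats of \cite{HKS}. Top-dimensional branching quasiflats in cube complexes are studied in \cite{BBP}.

In Section~\ref{sec:flats} we deduce that certain flats and lines in $X$ are quasiconvex for every coarse median. Proving this for flats and then intersecting them is the strategy of \cite{FS}, and the passage from asymptotic cones to $X$ uses a doubling argument as in \cite{KL,Bow19}.

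In Section~\ref{sec:unique} we prove Theorem~\ref{thm:C}. We use retractions onto arcs that are locally constant outside a product region, an idea from \cite{BM,BDS}. They first show that the slices of all product regions are quasiconvex, and then that all coarse medians agree in asymptotic cones. That only gives a sublinear bound. We make it uniform by rescaling by the largest discrepancy between two intervals.

Section~\ref{sec:appl} contains the applications. The exotic medians are obtained by shearing, as in \cite[Remark~4.8]{FS} and \cite{Man24,Man26}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Median algebras and coarse medians}

A \emph{$C$--coarse median} on a metric space $X$ is a symmetric map $\mu\colon X^3\to X$ with $\mu(x,x,y)=x$ and
\[ d\big(\mu(\mu(x,p,y),p,z),\,\mu(x,p,\mu(y,p,z))\big)\leq C,\qquad d\big(\mu(x,y,z),\mu(p,y,z)\big)\leq Cd(x,p)+C. \]
Two coarse medians are \emph{$D$--close} if they are pointwise within $D$. On a group, $\mu$ is \emph{equivariant} if it commutes with left multiplication up to uniformly bounded error. \emph{Intervals} are the sets $[x,y]_\mu=\{\mu(x,y,z)\mid z\in X\}$. A subset is \emph{$D$--quasiconvex} if its $D$--neighbourhood contains the interval between any two of its points. If $X$ is geodesic, applying $\mu(x,y,\cdot)$ to a geodesic joins $x$ to $y$ within $[x,y]_\mu$ by steps of length at most $2C$. All $C$--coarse medians on $\R$ are uniformly close to the usual one \cite[Corollary~3.2]{FS}.

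Dropping the metric and asking for exact associativity gives a \emph{median algebra}. We use the following standard facts; see e.g.\ \cite{Bow13,Bow16}. Disjoint convex sets are separated by a halfspace, so implications between median equations can be checked in $\{0,1\}$. For instance,
\begin{equation}\label{eq:between}
z\in[x,y],\quad w_1\in[x,z],\quad w_2\in[z,y]\quad\Longrightarrow\quad z\in[w_1,w_2].
\end{equation}
The projection $\mu(a,b,\cdot)$ is a median morphism onto $[a,b]$, and $\mu(a,b,x)\in[m,x]$ for all $m\in[a,b]$. Projections to nested intervals compose. The convex hull of a subalgebra isomorphic to $\{0,1\}^n$ is the product of the intervals spanned by the $n$ edges at a vertex; the \emph{rank} is the supremum of such $n$.

A geodesic space with a Lipschitz median operator of finite rank has a bi-Lipschitz equivalent metric making it a \emph{median space} with the same operator \cite[Proposition~3.3 and Lemma~3.5]{Zei}. Complete connected median spaces are geodesic \cite[\S4]{Bow16}.

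By a \emph{complex} in a geodesic median space $M$, we mean a finite CAT(0) cube complex that is isometrically embedded in $M$, where cells are products of real intervals with the $\ell^1$ metric. A complex is a subalgebra, and it can be subdivided at will. Every finite subset of $M$ lies in the vertex set of a complex; compare \cite[\S3]{Bow18}. Indeed, it generates a finite subalgebra, which is the vertex set of a CAT(0) cube complex. For each wall of this subalgebra, join the ends of one dual edge by a geodesic of $M$, transport it to the parallel edges by projections, and fill in each cube using the product structure of its hull.

\subsection{Hierarchically hyperbolic spaces}

Let $X$ be an HHS \cite{BHS1,BHS2}. Up to quasi-isometry, $X$ is geodesic. Each \emph{domain} $U$ has a uniformly hyperbolic geodesic space $\C U$ and a uniformly coarsely Lipschitz, coarsely onto map $\pi_U\colon X\to\C U$. We call $\pi_Ux$ the \emph{$U$--coordinate} of $x$, and write $d_U$ for distances in $\C U$. We always assume the \emph{bounded domain dichotomy}: each $\C U$ is unbounded or has uniformly bounded diameter. Bounded domains can therefore be ignored when comparing coordinates.

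We say that $V$ \emph{sees} $U$ if $V$ is neither nested in nor orthogonal to $U$, that is, if $V\pitchfork U$ or $U\pnest V$. There is then a uniformly bounded set $\rho^U_V\sq\C V$. The following hold for some constant $E$; see \cite[Definition~1.1, Theorem~4.5, \S5, Theorem~7.3]{BHS2} and \cite[Lemma~1.5]{DHS}.
\begin{enumerate}
\item[(H1)] Nesting is a partial order with a greatest element. No domain is orthogonal to itself, and $V\nest U\perp W$ implies $V\perp W$. Chains and pairwise orthogonal families have at most $E$ elements.
\item[(H2)] If $V\pitchfork U$, then $\min\{d_U(x,\rho^V_U),d_V(x,\rho^U_V)\}\leq E$. If $V$ sees $U$ and $d_U(x,y)>E$, then every geodesic from $\pi_Vx$ to $\pi_Vy$ passes within $E$ of $\rho^U_V$.
\item[(H3)] If $V$ sees two orthogonal domains $U,W$, then $d_V(\rho^U_V,\rho^W_V)\leq E$.
\item[(H4)] Given $x,y,Y$, there are at most $Ed_Y(x,y)+E$ domains $T\pnest Y$ such that every $V\pnest Y$ with $d_V(x,y)>E$ is nested in one of them.
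\item[(H5)] For each sufficiently large $s$, the distance $d(x,y)$ equals the sum of those $d_V(x,y)$ that exceed $s$, up to additive and multiplicative errors independent of $x,y$.
\item[(H6)] The \emph{product region} $P_U$ is the set of $x$ with $d_V(x,\rho^U_V)\leq E$ whenever $V$ sees $U$. For all $x,y\in X$, there is a point $\mix{x}{y}_U\in P_U$ whose $V$--coordinate is $E$--close to that of $x$ if $V\nest U$, and to that of $y$ if $V\perp U$.
\item[(H7)] There is a finite-rank coarse median $\nu$ on $X$ such that $\pi_V\nu(x,y,z)$ is always $E$--close to a centre of the triangle with vertices $\pi_Vx,\pi_Vy,\pi_Vz$.
\end{enumerate}

A constant is \emph{uniform} if it depends only on the HHS structure and on the constants $C,\kappa$ under consideration. We write $x\approx y$ for a uniform bound on $d(x,y)$, and $s\lesssim t$ for $s\leq Kt+K$ with $K$ uniform. We mostly use (H5) in the following form. Given boundedly many pairs $(x_j,y_j)$, if for each $V$ there is $j$ such that $d_V(x,y)-d_V(x_j,y_j)$ is uniformly bounded above, then $d(x,y)\lesssim\sum_jd(x_j,y_j)$. In particular, points with close coordinates are close, and $\mix{\cdot}{\cdot}_U$ is coarsely Lipschitz.

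\begin{defn}\label{defn:bushy}
A domain $U$ is \emph{$\kappa$--bushy} if, for each $p\in P_U$, there is a $\kappa$--coarsely Lipschitz map $\gamma$ from the infinite tripod to $X$ that sends the centre to $p$, such that $\pi_U\gamma$ is a $\kappa$--quasi-isometric embedding.
\end{defn}

\begin{lem}\label{lem:components}
Let $Y$ be unbounded, suppose that the components of $Y^\perp$ are pairwise orthogonal, and let $L$ be one of them.
\begin{enumerate}
\item Every unbounded domain that sees $L$ also sees $Y$. Hence $P_Y$ lies in a uniform neighbourhood of $P_L$.
\item An unbounded domain is nested in $L$ if and only if it is orthogonal to all components of $L^\perp$.
\end{enumerate}
\end{lem}
\begin{proof}
If $V\nest Y$, then $V\perp L$. If $V\in Y^\perp$, then $V$ is nested in a component, so $V\nest L$ or $V\perp L$. With (H3), this gives part~(1). One implication in part~(2) is (H1). Conversely, let $V$ be unbounded and orthogonal to all components of $L^\perp$, hence to all elements of $L^\perp$. As $Y\in L^\perp$, we have $V\nest L'$ for a component $L'$ of $Y^\perp$. If $L'\neq L$, then $L'\in L^\perp$, giving $V\perp V$.
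\end{proof}

\begin{lem}\label{lem:contraction}
Consider a domain $Y$, a set $A\sq X$ and a map $\tau\colon X\to A$. Suppose that, for each $V\nest Y$, the set $\pi_V(A)$ is uniformly quasiconvex in $\C V$ and $\pi_V\tau x$ is uniformly close to a point of $\pi_V(A)$ that coarsely minimises the distance to $\pi_Vx$. There is a uniform $\theta$ such that, if $d_Y(\tau x,\tau x')\geq\theta$, then
\[ d_V\big(x,\mix{\tau x}{x}_Y\big)\leq d_V(x,x')+\theta\quad\text{for all }V. \]
\end{lem}
\begin{proof}
This is clear if $V\perp Y$. By hyperbolicity, a geodesic from $\pi_Yx$ to $\pi_Yx'$ passes near $\pi_Y\tau x$ and $\pi_Y\tau x'$, which handles $V=Y$. It also shows that $d_Y(x,x')>E$, so (H2) handles the case where $V$ sees $Y$. Finally, let $V\pnest Y$. The geodesics from $\pi_Yx$ to $\pi_Y\tau x$ and from $\pi_Yx'$ to $\pi_Y\tau x'$ are far apart, so one of them is far from $\rho^V_Y$. By (H2), either $d_V(x,\tau x)\leq E$, or $\pi_Vx'$ is $E$--close to $\pi_V(A)$. Both give the inequality.
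\end{proof}

\subsection{Ultralimits}

Fix a non-principal ultrafilter $\omega$, a \emph{scale} $r_n\to\infty$, and $C$--coarse medians $\mu_n$ on $X$. Let $\bX$ be the set of \emph{all} sequences in $X$, modulo the vanishing of $\bd(x,y)=\lim_\omega d(x_n,y_n)/r_n\in[0,\infty]$. A sequence of subsets of $X$ defines a closed subset of $\bX$, its \emph{limit}. Uniformly coarsely Lipschitz maps induce Lipschitz maps, for which we keep the same notation. We often omit the index $n$.

The $\mu_n$ and $\nu$ induce Lipschitz median operators $\mu$ and $\nu$ on $\bX$. Limits of intervals are intervals, and limits of uniformly quasiconvex sets are convex. Also, an implication between median equations that holds in all median algebras holds in $X$ up to uniform errors: otherwise, take the errors in the conclusion as the scale.

The classes of points at finite distance in $\bX$ are asymptotic cones of $X$; we simply call them \emph{cones}. A cone $M$ is complete, geodesic and convex for both operators. Its intervals are path connected. Since $\nu$ has finite rank, compact subsets of $M$ have bounded dimension \cite[Theorem~2.2 and Lemma~7.6]{Bow13}. The $\mu$--hull of a discrete $n$--cube contains a copy of $[0,1]^n$, so $\mu$ also has finite rank on $M$. Thus, for either operator, $M$ is bi-Lipschitz to a complete geodesic median space.

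\section{Branching flats in median spaces}\label{sec:median}

Let $M$ be a complete geodesic median space of finite rank, and let $k\geq1$. A \emph{$k$--flat} $F\sq M$ is the image of a bi-Lipschitz embedding of $\R^k$. We identify $F$ with $\R^k$, with coordinates $x_1,\dots,x_k$. A \emph{box} is a product of $k$ nondegenerate compact intervals, and a \emph{hyperplane} is a set $\{x_i=t\}$.

\begin{defn}
The flat $F$ is \emph{essential} if there is a Lipschitz retraction $\tau=(\tau_1,\dots,\tau_k)\colon M\to F$ such that each point of $M\setminus F$ has a neighbourhood on which some $\tau_i$ is constant. It is \emph{branching} if, in addition, each hyperplane bounds a half of $F$ of the form $F\cap F'$, for an essential $k$--flat $F'$.
\end{defn}

\begin{lem}\label{lem:essential}
Let $F$ be an essential $k$--flat.
\begin{enumerate}
\item If $K\sq M$ is $\sigma$--compact and $\tau(K)$ contains an open subset $O$ of $F$, then $K\cap O$ is dense in $O$.
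\item No topologically embedded $(k+1)$--cube in $M$ has a box of $F$ as a facet.
\end{enumerate}
\end{lem}
\begin{proof}
The set $K\setminus F$ is Lindel\"of, so $\tau(K\setminus F)$ lies in countably many hyperplanes. All other points of $O$ lie in $K$, proving part~(1). In part~(2), let $B$ be the box and $K$ the union of the other facets. Then $K$ is a $k$--disc with boundary $\partial B$, so $\tau(K)\supseteq B$ for degree reasons. By part~(1), $K$ meets the interior of $B$, a contradiction.
\end{proof}

\begin{prop}\label{prop:branching}
A branching flat $F$ is convex, and the median of $M$ restricts to the coordinate-wise median on $F$.
\end{prop}
\begin{proof}
It suffices to show that boxes are convex, as the median of three points of $F$ then lies in every box containing two of them. We write $c^\circ$ for the interior of a cell $c$.

\smallskip\noindent
\emph{Step 1. Given a box $Q\sq F$, finitely many hyperplanes $H$ and a finite set $A\sq M$, there is a complex $\Delta$, with arbitrarily small cells and with $A$ among its vertices, such that some neighbourhood of $Q$ in $F$ is a union of $k$--cells, and no open $k$--cell meets any of the sets $Q\cap H$.}

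Take boxes $Q_1,Q_2$, with $Q$ in the interior of $Q_1$ and $Q_1$ in the interior of $Q_2$. Cut $Q_2$ by a fine grid, and let $\Delta$ be a complex having $A$ and the grid points as vertices. To each cell $\sigma$ of the grid, associate the convex hull $\Delta_\sigma$ of its vertices in $\Delta$. This is a contractible subcomplex of diameter at most $2^k\operatorname{diam}\sigma$. By induction on skeleta, there is a continuous map $f\colon Q_2\to\Delta$ taking each $\sigma$ into the $(\dim\sigma)$--skeleton of $\Delta_\sigma$. If the grid is fine enough, $\tau f$ is so close to the identity that its image contains $Q_1$. By Lemma~\ref{lem:essential}(1), we get $Q_1\sq\Delta^{(k)}$.

Subdivide $\Delta$ so that its cells are small. If $c$ is a $k$--cell near $Q$, then $c^\circ\cap F$ lies in the interior of $Q_1$. Since $c^\circ$ is open in $\Delta^{(k)}$, invariance of domain shows that $c^\circ\cap F$ is open in $c^\circ$. It is also closed, so either it is empty or $c\sq F$. As $F\cap\Delta^{(k-1)}$ has empty interior in $F$, the $k$--cells contained in $F$ cover a neighbourhood of $Q$.

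By including more grid points from the start, we can arrange the same simultaneously for a box containing $Q\cap H$ in each of the flats $F'$ that branch off along the given hyperplanes $H$. If $c^\circ$ met $Q\cap H$, we would then have $c\sq F\cap F'$. This is impossible, since $c^\circ$ is open in $F$ and $H$ is the boundary of $F\cap F'$.

\smallskip\noindent
\emph{Step 2. If a $k$--cell $c$ of a complex is contained in $F$, then $c$ is a box, with the same faces.}

Let $y_1,\dots,y_k$ be the coordinates of $c$ as a cell. Fix $p\in c^\circ$ and let $H_1,\dots,H_k$ be the hyperplanes of $F$ through $p$. Step~1 gives another complex, with $p$ as a vertex, whose $k$--cells cover a neighbourhood of $p$ in $F$. We can assume that those at $p$ lie in $c^\circ$ and that their interiors miss the $H_i$. Each is a subalgebra of $c$ isomorphic to a product of $k$ intervals, so it is a box in the $y$--coordinates with a corner at $p$. Hence there are exactly $2^k$ of them, one for each $y$--orthant at $p$.

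Each of these cells lies in an $x$--orthant at $p$, and each $x$--orthant contains one. So, near $p$, the $x$--orthants and the $y$--orthants coincide. This bijection preserves the relation of meeting in dimension $k-1$. It is thus an isomorphism between two copies of the graph of the $k$--cube, and takes parallel edges to parallel edges. It follows that each $H_i$ coincides near $p$ with a set $\{y_j=y_j(p)\}$, for some $j=j(i,p)$.

Since this holds at every point of $c^\circ$, connectedness shows that $H_i$ contains the entire slice $\{y_j=y_j(p)\}$ of $c^\circ$. Slices in different directions intersect, and no level set of $x_i$ contains two of them through one point. Thus $j(i,p)$ does not depend on $p$, and $x_i$ is a function of $y_{j(i)}$ on $c$. As $c$ embeds in $F$, the map $i\mapsto j(i)$ is a permutation and these functions are monotone.

\smallskip\noindent
\emph{Step 3. Every box $Q$ is convex.}

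Let $u,v\in Q$ and $z\in[u,v]$. Apply Step~1 with $A=\{u,v,z\}$ and the hyperplanes bounding $Q$. Then $Q$ is a subcomplex of $\Delta$, and its $k$--cells are boxes by Step~2. The $k$--cells of $Q$ at a vertex $p$ have a corner at $p$, so there is one for each orthant of $Q$ at $p$. In particular, the link of $p$ in $Q$ is flag, and two edges of $Q$ at $p$ span a square of $Q$ unless they point in opposite directions along an axis.

Suppose that two opposite edges span a square in $\Delta$. Add one edge of $Q$ along each of the other $k-1$ axes. Links in $\Delta$ are flag, so these edges span a $(k+1)$--cell with a box of $F$ as a facet, contradicting Lemma~\ref{lem:essential}(2). Therefore $Q$ is locally convex in $\Delta$. Being connected, it is convex in $\Delta$, and so $z\in Q$.
\end{proof}

\section{Quasiconvexity of flats and lines}\label{sec:flats}

In this section and the next, $X$ satisfies the hypotheses of Theorem~\ref{thm:C} and $\mu$ is an arbitrary $C$--coarse median on $X$. ``Bushy'' means $\kappa$--bushy.

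\subsection{Lines, tripods and flats}

A \emph{$U$--line} is a map $\ell\colon\R\to X$ such that $\pi_U\ell$ is a uniform quasigeodesic and $\pi_V\ell$ has uniformly bounded diameter for all $V\neq U$. It is a quasigeodesic by (H5), and it stays uniformly close to $P_U$ by (H2). A \emph{$U$--tripod} consists of three rays from a common point, any two of which form a $U$--line. The statements below hold for any choice of the implicit constants, which we enlarge only boundedly many times.

\begin{lem}\label{lem:tripods}
If $U$ is bushy, every point $p$ uniformly close to $P_U$ is the centre of a $U$--tripod. If $p$ lies on a $U$--line, the two halves of this line can be taken as legs.
\end{lem}
\begin{proof}
Take $\gamma$ as in Definition~\ref{defn:bushy}, centred near $p$, and let $V\pnest U$. The points of the tripod that $\pi_U\gamma$ sends near $\rho^V_U$ lie in a uniformly bounded ball. By (H2), $\pi_V\gamma$ is uniformly bounded on each of the at most three components of the complement of this ball. As $\gamma$ is coarsely Lipschitz, $\pi_V\gamma$ is uniformly bounded. So $\mix{\gamma}{p}_U$ is a $U$--tripod, after moving its centre to $p$. Each half of a $U$--line through $p$ has large Gromov product in $\C U$ with at most one of its legs. A remaining leg completes the line to a $U$--tripod.
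\end{proof}

Let $U_1,\dots,U_k$ be pairwise orthogonal bushy domains, with $k\geq1$, such that no unbounded domain is orthogonal to all of them. A \emph{flat} is a map $e\colon\R^k\to X$ such that $\pi_{U_i}e(t)\approx q_i(t_i)$ for uniform quasigeodesics $q_i$ in $\C U_i$, and $\pi_Ve$ has uniformly bounded diameter for all other $V$. Flats are uniform quasi-isometric embeddings, and their coordinate axes are $U_i$--lines. Conversely, $U_i$--lines through a common point are, up to uniform error, the axes of a flat, obtained by applying the maps $\mix{\cdot}{\cdot}_{U_i}$ in turn.

\begin{lem}\label{lem:cone_flats}
If a limit of flats meets a cone $M$, then the intersection $F$ is a branching flat in $(M,\mu)$.
\end{lem}
\begin{proof}
Translating parameters, we can assume that $(e_n(0))\in M$. Then $F$ is parametrised by the limit of the maps $t\mapsto e_n(r_nt)$. Let $\ell_i$ be the axes of $e$. Choose $\tau_i(x)\in\R$ so that $\pi_{U_i}\ell_i(\tau_i(x))$ coarsely minimises the distance to $\pi_{U_i}x$. The rescaled limit of $(\tau_1,\dots,\tau_k)$ is a Lipschitz retraction $\tau\colon M\to F$.

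Let $x\in M$, and suppose that for each $i$ there is $x^i$ with $\bd(x,x^i)<\varepsilon$ and $\tau_i(x^i)\neq\tau_i(x)$. Apply Lemma~\ref{lem:contraction} to $Y=U_i$ and $A=\ell_i(\R)$. It bounds $d_V(x,e(\tau x))$ by $d_V(x,x^i)$ plus a constant, for all $V$ not orthogonal to $U_i$. Every unbounded $V$ is covered by some $i$, so (H5) gives $\bd(x,F)\leq K\varepsilon$ with $K$ uniform. Hence $F$ is essential.

Given a hyperplane of $F$, we can assume that it is $\{x_i=0\}$. Use Lemma~\ref{lem:tripods} to replace the positive half of $\ell_i$ with the third leg of a $U_i$--tripod. The resulting flats give an essential flat $F'\sq M$, and comparing $U_i$--coordinates shows that $F\cap F'=\{x_i\leq0\}$.
\end{proof}

\subsection{From cones to the space}

\begin{lem}\label{lem:flat_in_interval}
There is a uniform $R$ such that every bounded subset of a flat lies in the $R$--neighbourhood of some $\mu$--interval.
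\end{lem}
\begin{proof}
For a flat $e$ and an interval $I=[u,v]_\mu$, set $h(t)=d(e(t),I)$. We claim that there is a uniform $R$ such that, whenever $h(t)\geq R$, there is $t'$ with $\|t-t'\|_\infty\leq Rh(t)$ and $h(t')\geq2h(t)$.

Otherwise, take counterexamples with $R=n$, and use the scale $r_n=h_n(t_n)$. We obtain an interval $I=[u,v]_\mu\sq\bX$ and an essential flat $F$ in a cone, such that $F$ lies within $2$ of $I$ but is not contained in $I$. The projection $g=\mu(u,v,\cdot)$ moves points of $F$ a bounded amount. So $\tau g\colon F\to F$ is at bounded distance from the identity, and hence onto. By Lemma~\ref{lem:essential}(1), $g(F)\cap F$ is dense in $F$. As $I$ is closed, $F\sq I$. This contradiction proves the claim.

Now fix $e$ and $\mu$, and let $u=e(-N,\dots,-N)$ and $v=e(N,\dots,N)$. By Lemma~\ref{lem:cone_flats} and Proposition~\ref{prop:branching}, the maximum of $h$ on $[-N,N]^k$ is $o(N)$. Take $N$ so large that this maximum is at most $N/4R$, and that the given bounded set lies in $e([-N/2,N/2]^k)$. If $h(t_0)\geq R$ for some $t_0\in[-N/2,N/2]^k$, the claim yields points $t_j$ with $h(t_j)\geq2h(t_{j-1})$ and
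\[ \|t_j-t_0\|_\infty\leq R\big(h(t_0)+\dots+h(t_{j-1})\big)\leq2Rh(t_{j-1}). \]
By induction, all $t_j$ lie in $[-N,N]^k$. This is absurd, as $h(t_j)\to\infty$.
\end{proof}

\begin{prop}\label{prop:flats}
Flats are uniformly $\mu$--quasiconvex.
\end{prop}
\begin{proof}
If not, there are flats $e_n$, points $p_n,q_n$ on them, and $z_n\in[p_n,q_n]_{\mu_n}$ whose distance $r_n$ from the flat diverges. Use this scale. Let $M$ be the cone containing $z$, and $F\sq M$ the limit flat, so $z\notin F$. By Lemma~\ref{lem:flat_in_interval}, some interval $[u,v]\sq\bX$ contains $F$, $p$ and $q$, and therefore $z$. All intervals in this proof are for $\mu$.

By Proposition~\ref{prop:branching}, a box $B\sq F$ is an interval. Let $g\colon\bX\to B$ be the projection. As $g$ is uniformly Lipschitz and fixes $B$, we can take $B$ so large that $gz$ is an interior point. Since $B\sq[u,v]$, we have $[gu,gv]=B$, so $gu$ and $gv$ are corners of $B$.

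Choose a halfspace of $\bX$ that contains $z$ and misses $B$. It contains one of $u,v$, say $u$. Let $u'=\mu(z,u,gu)$, which lies in $M$. Then $J=[z,u']$ misses $B$, and $gu'=gu$. Let $c_0,c_1$ be the projections of $gz,gu$ to $J$. As $g$ is a morphism, $gc_0=gz$ and $gc_1=gu$. Thus $c_0,gz$ are projections of each other, and so are $c_1,gu$. It follows that these four points form a discrete square, with hull $[gz,gu]\times[gz,c_0]$. The first factor is a box of $F$ and the second contains an arc. This contradicts Lemma~\ref{lem:essential}(2).
\end{proof}

\begin{cor}\label{cor:lines}
If $U$ is bushy, then $U$--lines are uniformly $\mu$--quasiconvex, and $\mu$ is uniformly close to the median of $\R$ on them.
\end{cor}
\begin{proof}
Let $p$ be a point on a $U$--line $\ell$. The components $L_j$ of $U^\perp$ are bushy and pairwise orthogonal, and no unbounded domain is orthogonal to $U$ and to all $L_j$. By Lemmas~\ref{lem:components}(1) and~\ref{lem:tripods}, $p$ is the centre of an $L_j$--tripod for each $j$. Number the legs of each tripod. For each of the three pairs of numbers, we obtain a flat with $\ell$ as an axis. By (H5), a point close to all three flats is close to $\ell$, so $\ell$ is quasiconvex by Proposition~\ref{prop:flats}. The second statement follows from uniqueness of the coarse median on $\R$.
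\end{proof}

\section{Uniqueness}\label{sec:unique}

\subsection{Elementary segments}

Fix $o\in X$ and set $D_T(x,y)=d(\mix{x}{o}_T,\mix{y}{o}_T)$. By (H5), this measures the contribution to $d(x,y)$ of the domains nested in $T$.

\begin{defn}
An \emph{elementary segment} is an interval $\alpha=[a,b]_\nu\sq\bX$ with $0<\bd(a,b)<\infty$, together with domains $Y=(Y_n)$, such that:
\begin{itemize}
\item $a_n,b_n$ are uniformly close to $P_{Y_n}$, and have uniformly close $V$--coordinates for $V\perp Y_n$;
\item $\lim_\omega D_{T_n}(a_n,b_n)/r_n=0$ for all sequences $T_n\pnest Y_n$.
\end{itemize}
We write $\tau=\nu(a,b,\cdot)\colon\bX\to\alpha$ and $\hat x=\mix{\tau x}{x}_Y$. For $m\in\alpha$, we set $\Sigma(m)=\{\mix{m}{x}_Y\mid x\in\bX\}$. Finally, $\cP$ is the union of the $\Sigma(m)$.
\end{defn}

Comparing coordinates gives $\tau\mix{m}{x}_Y=m$. Thus $\cP=\{x\mid\hat x=x\}$ is closed, and $\Sigma(m)=\cP\cap\tau^{-1}(m)$.

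\begin{lem}\label{lem:segments}
Let $\alpha$ be an elementary segment.
\begin{enumerate}
\item Distinct points $u,v\in\alpha$ satisfy $\lim_\omega d_{Y_n}(u_n,v_n)=\infty$, for representatives in $[a_n,b_n]_\nu$. In particular, $Y_n$ is unbounded for $\omega$--all $n$.
\item The set $\alpha$ is an arc from $a$ to $b$, and $\nu$ is its usual median.
\item If $\tau x\neq\tau x'$, then $\bd(x,\hat x)\leq K\bd(x,x')$ with $K$ uniform. In particular, $\tau$ is locally constant outside $\cP$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $d_Y(u,v)$ is bounded. The coordinates of $u,v$ are close in domains not nested in $Y$, and $d_V(u,v)-d_V(a,b)$ is bounded above for all $V$. By (H4) and (H5), $d(u,v)$ is bounded linearly by a sum of boundedly many terms $D_T(a,b)$ with $T\pnest Y$. So $u=v$ in $\bX$, proving part~(1).

Given $u,v\in\alpha$, we can assume that $d_Y(a,u)\leq d_Y(a,v)$. Then the $Y$--coordinates of $u$ and $\nu(a,v,u)$ are at bounded distance, so $u\in[a,v]_\nu$ by part~(1). Thus $\alpha$ is a connected, linearly ordered interval in a median space, which gives part~(2). Part~(3) follows from part~(1), Lemma~\ref{lem:contraction} and (H5).
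\end{proof}

\begin{lem}\label{lem:separate}
Let $x,y,z\in\bX$ and $z'=\nu(x,y,z)$, with $0<\bd(z,z')<\infty$. There is an elementary segment $[a,b]_\nu$ such that $\tau z=b$, and $\tau w=a$ for all $w\in[x,y]_\nu$.
\end{lem}
\begin{proof}
Consider the sequences $Y_n$ with $\lim_\omega D_{Y_n}(z'_n,z_n)/r_n>0$. The greatest domain gives one. Choose one that minimises the $\omega$--limit of the length of the longest chain below $Y_n$. Set $a=\mix{z'}{z}_Y$ and $b=\mix{z}{z}_Y$. By minimality, $[a,b]_\nu$ is elementary. For $w\in[x,y]_\nu$, we have $\nu(z',z,w)=z'$. Comparing coordinates gives $\tau w=a$ and $\tau z=b$.
\end{proof}

The next lemma is how we compare the two medians away from product regions.

\begin{lem}\label{lem:gates}
Let $\alpha=[a,b]_\nu$ be elementary and set $\varphi=\mu(a,b,\cdot)$. Suppose that $[a,b]_\mu=\alpha$ and that $\varphi=\tau$ on $\cP$. Then $\varphi=\tau$ on every cone that meets $\cP$.
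\end{lem}
\begin{proof}
Let $M$ be a cone, $u\in M\cap\cP$ and $x\in M$. The point $p=\mix{\varphi x}{u}_Y$ lies in $M\cap\cP$, and $\varphi p=\tau p=\varphi x$. Since $\varphi$ is a $\mu$--morphism, it is constant on $[x,p]_\mu$. Take a path from $x$ to $p$ in this interval, and let $p'$ be its first point in $\cP$. By Lemma~\ref{lem:segments}(3), $\tau$ is constant on the path up to $p'$. Hence $\tau x=\tau p'=\varphi p'=\varphi x$.
\end{proof}

\subsection{Slices of product regions}

A \emph{$Y$--slice} is a set $\{\mix{p}{x}_Y\mid x\in X\}$ with $p\in X$.

\begin{prop}\label{prop:bushy_slices}
For bushy $U$, the $U$--slices are uniformly $\mu$--quasiconvex.
\end{prop}
\begin{proof}
If not, there are bushy domains $U_n$, points $p_n,q_n$ in a $U_n$--slice, and $z_n\in[p_n,q_n]_{\mu_n}$ whose distance $r_n$ from the slice diverges. Use this scale. Let $\ell_n$ be a $U_n$--line with $\ell_n(0)=p_n$, and set $a_n=\ell_n(-r_n)$ and $b_n=\ell_n(r_n)$. Then $\alpha=[a,b]_\nu$ is an elementary segment, and $\alpha=[a,b]_\mu$ by Corollary~\ref{cor:lines}. We have $q\in\Sigma(p)$ and $\bd(z,\Sigma(p))=1$. Let $\varphi=\mu(a,b,\cdot)$.

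We first show that $\varphi=\tau$ on $\cP$. Let $m\in\alpha$ and $u\in\Sigma(m)$, represented by $m_n$ on $\ell_n$ and by $u_n$ in the slice through $m_n$. Complete $\ell=\gamma_1\cup\gamma_2$ to a $U$--tripod $\gamma_1,\gamma_2,\gamma_3$ centred at $m$. The rays $\gamma_j'=\mix{\gamma_j}{u}_U$ form a $U$--tripod centred at $u$, and $d(\gamma_j(t),\gamma_j'(t))\lesssim d(m,u)$ for all $t$. Choose $N_n$ with $N_n/(r_n+d(m_n,u_n))\to\infty$, and let $a_j,a_j'\in\bX$ be given by $\gamma_j(N_n)$ and $\gamma'_j(N_n)$.

For $j=2,3$, Corollary~\ref{cor:lines} shows that $\mu(a_1,a_j,a_j')$ lies on the limit of $\gamma_1\cup\gamma_j$. By the choice of $N_n$, it lies on the limit of $\gamma_j$. Since $[m,a_1]_\mu\sq[a_1,a_j]_\mu$, it follows that $a_j'$ projects to $m$ on $[m,a_1]_\mu$. Corollary~\ref{cor:lines} also gives $u\in[a_2',a_3']_\mu$, so $u$ projects to $m$ on $[m,a_1]_\mu$. Symmetrically, it projects to $m$ on $[m,a_2]_\mu$. The projection of $u$ to $[a_1,a_2]_\mu$ lies in one of these two intervals, so it is $m$. Hence $\varphi u=m$, as claimed.

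By Lemma~\ref{lem:gates}, $\varphi=\tau$ on the cone containing $z$. For $m\in\alpha$, set
\[ w(m)=\mu\big(m,\mix{m}{q}_U,z\big). \]
This is a Lipschitz map with $w(p)=\mu(p,q,z)=z$, so its image lies in that cone. We get $\tau w(m)=\varphi w(m)=\mu(m,m,\varphi z)=m$. Thus $\tau z=p$ and $\tau$ is not locally constant at $z$. Lemma~\ref{lem:segments}(3) gives $z\in\Sigma(p)$, a contradiction.
\end{proof}

\begin{prop}\label{prop:slices}
For unbounded $Y$, the $Y$--slices are uniformly $\mu$--quasiconvex.
\end{prop}
\begin{proof}
Let $L_1,\dots,L_k$ be the components of $Y^\perp$. For $J\sq\{1,\dots,k\}$, say that two points \emph{differ only in $J$} if their coordinates are uniformly close in all domains not nested in any $L_j$ with $j\in J$. We show by induction on $|J|$ that, if $p$ is uniformly close to $P_Y$ and $q$ differs from $p$ only in $J$, then so does each $z\in[p,q]_\mu$. The proposition is the case $J=\{1,\dots,k\}$, and the case $J=\emptyset$ is clear.

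Let $J=\{j\}$ and let $W$ be a component of $L_j^\perp$. Then $W$ is bushy, and $p$ is close to $P_W$ by two applications of Lemma~\ref{lem:components}(1). So $p,q$ are close to a common $W$--slice. By Proposition~\ref{prop:bushy_slices}, the coordinates of $z$ and $p$ are close outside $W^\perp$. We conclude by Lemma~\ref{lem:components}(2).

Now let $J=J_1\sqcup J_2$, with both parts nonempty. We argue up to uniform errors. Write the points that differ from $p$ only in $J$ as pairs $(s,t)$, recording the coordinates that belong to $J_1$ and to $J_2$. All pairs occur, by (H6) and Lemma~\ref{lem:components}(1). We have
\begin{equation}\label{eq:corner}
(s_2,t_1)\in[(s_1,t_1),(s_2,t_2)]_\mu,
\end{equation}
because, by induction, the median of these three points differs from $(s_2,t_1)$ only in $J_1$, and also only in $J_2$.

Write $p=(s,t)$ and $q=(s',t')$, and set $p_1=(s',t)$, $p_2=(s,t')$ and $z_i=\mu(p,p_i,z)$. By induction, $z_1=(s'',t)$ and $z_2=(s,t'')$ for some $s'',t''$. Let $w=(s'',t'')$. By \eqref{eq:corner}, we have $q\in[p_1,p_2]_\mu$. Together with $z\in[p,q]_\mu$, this implies $z\in[z_1,z_2]_\mu$, as one checks in $\{0,1\}$. Again by \eqref{eq:corner}, we have $w\in[z_1,z_2]_\mu$ and $z_1,z_2\in[p,w]_\mu$. Since also $z_1,z_2\in[p,z]_\mu$, we get $z\in[p,w]_\mu$ and $w\in[p,z]_\mu$. Hence $z\approx w$.
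\end{proof}

In particular, the sets $\Sigma(m)$ associated with any elementary segment are $\mu$--convex.

\subsection{Comparing the medians}

\begin{prop}\label{prop:cones}
We have $\mu=\nu$ on every cone.
\end{prop}
\begin{proof}
The $\nu$--median of three points is the only point in all three $\nu$--intervals between them. So it suffices to show that $[x,y]_\mu\sq[x,y]_\nu$ for $x,y$ in a cone. Suppose that $z\in[x,y]_\mu\setminus[x,y]_\nu$. Take $\alpha$ as in Lemma~\ref{lem:separate}, and an interior point $m\in\alpha$. Follow a path from $z$ to $x$ in $[x,z]_\mu$, and let $w_1$ be its first point with $\tau w_1=m$. Then $\tau$ is not locally constant at $w_1$, so $w_1\in\Sigma(m)$. Similarly, there is $w_2\in[z,y]_\mu\cap\Sigma(m)$. By \eqref{eq:between} and convexity, $z\in\Sigma(m)$. This contradicts $\tau z=b$.
\end{proof}

\begin{cor}\label{cor:gates}
For every elementary segment $\alpha=[a,b]_\nu$, the map $\varphi=\mu(a,b,\cdot)$ agrees with $\tau$ on every cone that meets $\cP$.
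\end{cor}
\begin{proof}
By Proposition~\ref{prop:cones}, $[a,b]_\mu=\alpha$. If $m\in\alpha$ and $u\in\Sigma(m)$, then $\varphi u\in[m,u]_\mu\sq\Sigma(m)$. As $\alpha\cap\Sigma(m)=\{m\}$, we get $\varphi u=m=\tau u$. Now apply Lemma~\ref{lem:gates}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
It suffices to bound uniformly the finite quantity
\[ r(\mu,x,y)=\sup\big\{d(w,\nu(x,y,w))\ \big|\ w\in[x,y]_\mu\big\}. \]
Indeed, the $\mu$--median of any three points is then uniformly close to the three $\nu$--intervals between them, and hence to their $\nu$--median.

Suppose that $r_n=r(\mu_n,x_n,y_n)$ diverges, and use this scale. The points $x,y\in\bX$ may be infinitely far apart. However, $\bd(w,\nu(x,y,w))\leq1$ for all $w\in[x,y]_\mu$, with equality at some point $z$. Apply Lemma~\ref{lem:separate} to $x,y,z$, obtaining $\alpha=[a,b]_\nu$ with $\tau x=\tau y=a$ and $\tau z=b$. Let $\varphi=\mu(a,b,\cdot)$.

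Consider $w\in[x,y]_\mu$ with $\tau w\neq a$. Since $\tau\nu(x,y,w)=a$, Lemma~\ref{lem:segments}(3) gives $\bd(w,\hat w)\leq K$. So $w$ lies in a cone that meets $\cP$, and $\varphi w=\tau w$ by Corollary~\ref{cor:gates}. In particular, $\varphi z=b$.

Join $x_n$ to $z_n$ by steps of bounded length within $[x_n,z_n]_{\mu_n}$, and take the first point whose image under $\nu(a_n,b_n,\cdot)$ is at distance at least $d(a_n,b_n)/2$ from $a_n$. This yields $w_1\in[x,z]_\mu$ with $\tau w_1\notin\{a,b\}$. Similarly, there is $w_2\in[z,y]_\mu$ with $\tau w_2\notin\{a,b\}$. By \eqref{eq:between}, $z\in[w_1,w_2]_\mu$. Applying the $\mu$--morphism $\varphi$, and then Proposition~\ref{prop:cones}, gives
\[ b\in[\tau w_1,\tau w_2]_\mu=[\tau w_1,\tau w_2]_\nu. \]
This is impossible, since $b$ is an endpoint of the arc $\alpha$, while $\tau w_1$ and $\tau w_2$ are interior points.
\end{proof}

\section{Shearing and applications}\label{sec:appl}

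\subsection{Shearing}

Call a domain $U$ \emph{linear} if $\C U$ is a quasiline and no unbounded domain is properly nested in $U$.

\begin{prop}\label{prop:shear}
Let $X$ be an HHS with the bounded domain dichotomy. For $i$ in a nonempty set $I$, let $Y_i$ be an unbounded domain such that the components of $Y_i^\perp$ are pairwise orthogonal, and let $U_i$ be a linear component. Let $t_i\colon\C U_i\to\R$ be quasi-isometries and $f_i\colon\C Y_i\to\R$ unbounded coarsely Lipschitz maps, with constants independent of $i$. Suppose that $U_i,Y_i$ are both transverse to both $U_j,Y_j$ whenever $i\neq j$.

Then, for each $\lambda>0$, there is a unique coarse median structure $[\nu_\lambda]$ such that the maps
\[ s_i=t_i\pi_{U_i}+\lambda f_i\pi_{Y_i}\quad(i\in I),\qquad\pi_V\quad(V\notin\{U_i\mid i\in I\}) \]
preserve medians up to a common bounded error. These structures are pairwise distinct.
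\end{prop}
\begin{proof}
In this proof, uniform constants may depend on $\lambda$ and on the constants in the statement. Call the displayed maps the \emph{new coordinates}. We have
\[ |s_ix-s_iy|\lesssim d_{U_i}(x,y)+d_{Y_i}(x,y),\qquad d_{U_i}(x,y)\lesssim|s_ix-s_iy|+d_{Y_i}(x,y). \]
The $Y_i$ are distinct from each other and from the $U_j$, so (H5) also holds for the new coordinates. It therefore suffices to find, for all $x,y,z$, a point whose new coordinates are uniformly close to the medians of those of $x,y,z$. It is then coarsely unique, so we can choose it symmetrically, with value $x$ on $(x,x,y)$. The other two axioms can be checked one coordinate at a time.

Let $m=\nu(x,y,z)$. Fix a large uniform $\theta$, and call $i$ \emph{settled} if two of $x,y,z$ are $\theta$--close in both $\C U_i$ and $\C Y_i$. In that case, $m$ is close to them in these two spaces, so $s_im$ is close to the median of $s_ix,s_iy,s_iz$.

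Let $i\neq j$. By (H2) and (H3), each point of $X$ is either close to $\rho^{U_j}_W$ for both $W\in\{U_i,Y_i\}$, or close to $\rho^{U_i}_W$ for both $W\in\{U_j,Y_j\}$. The same alternative holds for two of $x,y,z$, so $i$ or $j$ is settled. Thus at most one index $i$ is unsettled. If there is none, $m$ is the required point.

Suppose that $i$ is unsettled, and let $V$ be an unbounded domain that sees $U_i$. By Lemma~\ref{lem:components}(1) and (H3), $V$ sees $Y_i$ and $\rho^{Y_i}_V\approx\rho^{U_i}_V$. By (H2), all three sides of the triangle $\pi_Vx,\pi_Vy,\pi_Vz$ pass near $\rho^{U_i}_V$. So $\pi_Vm\approx\rho^{U_i}_V$, and $m$ is close to $P_{U_i}$. As $U_i$ is linear, replacing $m$ with a point $\mix{w}{m}_{U_i}$ lets us prescribe $s_i$ while keeping all other new coordinates. This gives the required point.

Finally, let $\lambda\neq\lambda'$ and fix $i$. Choose $\eta_0,\eta_1\in\C Y_i$ with $\delta=f_i(\eta_1)-f_i(\eta_0)$ large and positive, and let $T>(\lambda+\lambda')\delta$. By (H6), there are points $x,y,z$ on which $(t_i\pi_{U_i},\pi_{Y_i})$ is close to $(0,\eta_0)$, $(0,\eta_1)$ and $(T,\eta_0)$, respectively. On $\nu_\lambda(x,y,z)$ it is close to $(\lambda\delta,\eta_0)$, and on $\nu_{\lambda'}(x,y,z)$ it is close to $(\lambda'\delta,\eta_0)$. As $\delta$ is arbitrarily large, the two structures differ.
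\end{proof}

\subsection{Cobounded product regions}

Let a group act on an HHS by automorphisms, with finitely many orbits of domains. The bounded domain dichotomy then holds. We say that \emph{product regions are cobounded} if $\Stab(U)$ acts coboundedly on $P_U$ for every unbounded $U$.

\begin{lem}\label{lem:cobounded}
If product regions are cobounded, there is $\kappa$ such that each unbounded domain $U$ is linear if $\C U$ is a quasiline, and $\kappa$--bushy otherwise.
\end{lem}
\begin{proof}
As there are finitely many orbits, we can consider one $U$ at a time. By (H6), $\pi_V(P_U)$ is coarsely dense in $\C V$ for all $V\nest U$. In particular, $\Stab(U)$ acts coboundedly on $\C U$.

Suppose that $\C U$ is not a quasiline. Then the action is focal or of general type \cite[\S3]{CCMT}, so there are loxodromics $g_1,g_2,g_3\in\Stab(U)$ with distinct attracting points. For $p\in P_U$, the rays $n\mapsto g_j^np$ give a tripod as in Definition~\ref{defn:bushy}. Its translates under $\Stab(U)$ have centres near every point of $P_U$.

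Suppose that $\C U$ is a quasiline and $V\pnest U$. For large $\theta$, the points of $\C U$ that are $\theta$--far from $\rho^V_U$ form two classes, and geodesics within each class stay far from $\rho^V_U$. By (H2), $\pi_V$ is bounded on $Z=\{x\mid d_U(x,\rho^V_U)\geq\theta\}$. By coboundedness, each $x\in P_U$ is within a fixed distance of a point $x'$ with $d_U(x,x')\geq3\theta$, and one of $x,x'$ lies in $Z$. So $\pi_V(P_U)$ is bounded, and hence so is $\C V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The pants graph has an HHS structure whose unbounded domains are the connected essential subsurfaces of positive complexity, with their curve graphs \cite{MM,Brock}, \cite[Theorem~G]{BHS1}. Nesting is inclusion and orthogonality is disjointness. The components of $Y^\perp$ are the complementary components of $Y$ of positive complexity, so they are pairwise orthogonal.

The mapping class group acts with finitely many orbits of domains. The region $P_U$ is coarsely the set of pants decompositions containing $\partial U$, on which $\Stab(U)$ has finitely many orbits. An unbounded $\C U$ is never a quasiline, as $U$ supports independent pseudo-Anosov maps. Lemma~\ref{lem:cobounded} and Theorem~\ref{thm:C} now apply.
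\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Petyt and Spriano \cite[Theorem~5.1]{PS} show that, for any subgroup $H\leq G$, the domains $V$ with $\pi_V(H)$ unbounded are all nested in members of a pairwise orthogonal family of such domains. For $H=\Stab(Y)$ with $Y$ unbounded, these $V$ are the unbounded domains nested in or orthogonal to $Y$. So the components of $Y^\perp$ belong to this family, and are pairwise orthogonal.

If no component has a quasiline as its hyperbolic space, apply Lemma~\ref{lem:cobounded} and Theorem~\ref{thm:C}. Otherwise, some component is linear by Lemma~\ref{lem:cobounded}. Apply Proposition~\ref{prop:shear} with a single index, taking $f$ to be the distance from a basepoint.
\end{proof}

\subsection{Graph products}

We recall the structure of Berlyne and Russell \cite[\S3 and Theorem~4.22]{BR}, which makes a graph product $G_\Gamma$ of hyperbolic groups into a hierarchically hyperbolic group. Domains are classes $[g\Lambda]$ of cosets $gG_\Lambda$, where $[g\Lambda]=[h\Lambda]$ if $g^{-1}h\in G_{\st\Lambda}$ and $\st\Lambda=\Lambda\cup\lk\Lambda$. The domains nested in $[\Lambda]$ are the $[g\Omega]$ with $g\in G_{\st\Lambda}$ and $\Omega\sq\Lambda$. Those orthogonal to $[\Lambda]$ are the $[g\Omega]$ with $g\in G_{\st\Lambda}$ and $\Omega\sq\lk\Lambda$. Projections are gate maps to cosets.

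If $\Lambda$ is a vertex, $\C[\Lambda]$ is a locally finite Cayley graph of $G_\Lambda$. Otherwise, it is the Cayley graph of $G_\Lambda$ with respect to the union of the $G_\Omega$ with $\Omega\subsetneq\Lambda$.

\begin{proof}[Proof of Corollary~\ref{cor:E}]
If $\Lambda$ is a join, $\C[\Lambda]$ is bounded. Suppose that $\Lambda$ is not a join and has at least two vertices. Take a closed walk through all vertices of its complement graph, and multiply nontrivial elements of the vertex groups along it to obtain $g$. Then $g^n$ has a unique reduced syllable expression, so it is not a product of fewer than $n$ elements of smaller support. Thus $[\Lambda]$ is unbounded exactly when $\Lambda$ is not a join and $G_\Lambda$ is infinite. It follows that the components of $[\Lambda]^\perp$ are the $[L]$, where $L$ is a join factor of $\lk\Lambda$ with $G_L$ infinite.

The group $G_{\st\Lambda}$ stabilises $[\Lambda]$, so it lies in a bounded neighbourhood of $P_{[\Lambda]}$. Taking the gate to $G_{\st\Lambda}$ does not affect the coordinates in domains nested in or orthogonal to $[\Lambda]$. By (H5), it moves points of $P_{[\Lambda]}$ a bounded amount. Hence product regions are cobounded.

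If $\C[L]$ is a quasiline, then $[L]$ is linear by Lemma~\ref{lem:cobounded}, and (H5) for the graph product $G_L$ shows that $G_L$ is two-ended. Conversely, a two-ended group can act coboundedly on an unbounded hyperbolic space only if that space is a quasiline. The result now follows from Theorem~\ref{thm:D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Corollary~\ref{cor:E}, uniqueness fails exactly when there are a non-join $\Lambda$ and a vertex $v$ with $v\in\lk\Lambda\sq\st(v)$. In that case, $\Lambda$ lies in a join factor $L$ of $\lk(v)$, and $\lk L\sq\lk\Lambda\sq\st(v)$. So the condition in the theorem fails for $v$ and $L$. Conversely, if it fails for $v$ and $L$, we can take $\Lambda=L$. This proves the first assertion.

Now suppose that the condition fails for $v$ and $L$. Then $\st L=\st(v)$, so $U=[v]$ and $Y=[L]$ have the same stabiliser $H=A_{\st(v)}$. Moreover, $U$ is a linear component of $Y^\perp$. For $g\notin H$, the description of the relations shows that $gU,gY$ are both transverse to both $U,Y$.

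Let $t\colon\langle v\rangle\to\R$ be the exponent. Let $f\colon A_L\to\R$ be an unbounded quasimorphism that is coarsely Lipschitz for the metric of $\C Y$. If $L$ is a vertex, the exponent will do. Otherwise, $A_L$ is not virtually cyclic and acts acylindrically on the unbounded hyperbolic Cayley graph $\C Y$ \cite[Theorem~14.3]{BHS1}, and any such group has a quasimorphism of this kind \cite[\S1.3]{Man26}.

The group $H$ acts on $\C U$ and $\C Y$ through its projections to the direct factors $\langle v\rangle$ and $A_L$. So each $h\in H$ changes $s=t\pi_U+\lambda f\pi_Y$ by an additive constant, up to an error bounded independently of $h$. Apply Proposition~\ref{prop:shear} to the translates of $(U,Y,t,f)$ by a set of representatives of $A_\Gamma/H$. The group $A_\Gamma$ permutes the new coordinates, up to isometries of the targets and uniformly bounded errors. Hence each $\nu_\lambda$ is equivariant.
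\end{proof}

\end{document}
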